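\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{The orthogonal Pl\"ucker relations by the second derivative test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Figueroa-O'Farrill and Papadopoulos conjectured that a $p$-form on a euclidean or lorentzian space of dimension at most $2p+1$ is annihilated by its own contractions exactly when it is a sum of at most two orthogonal simple forms. They proved several cases with $p\le5$. The general case follows from later classifications of metric Lie and $n$-Lie algebras. We give a short self-contained proof of the whole conjecture. The main step is to maximise the form over unit vectors and compute the traces of the first three powers of the matrix of mixed second derivatives.
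\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a $d$-dimensional real vector space with a euclidean or lorentzian inner product, the latter of signature $(-,+,\dots,+)$. Identify $V$ with $V^*$, and $2$-forms with skew operators. A \emph{contraction} of a $p$-form $F$ is a $2$-form
\[
D=F(x_1,\dots,x_{p-2},\cdot,\cdot),\qquad x_i\in V.
\]
Call $F$ a \emph{solution} if $D\cdot F=0$ for every contraction $D$ of $F$, that is, if
\begin{equation}\label{rel}
\sum_{i=1}^p F(y_1,\dots,Dy_i,\dots,y_p)=0\qquad\text{for all }y_1,\dots,y_p\in V.
\end{equation}
This is the relation $[\iota_\Xi F,F]=0$ of \cite{FP}. It is also the Jacobi identity of a metric $(p-1)$-Lie algebra.

A form $v_1\wedge\dots\wedge v_p$ is \emph{simple}. If it is nonzero, its \emph{plane} is the span of the $v_i$. An \emph{orthogonal sum} is a sum, possibly empty, of nonzero simple forms with pairwise orthogonal planes. In lorentzian signature these planes may share a null line.

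\begin{thm}\label{main}
Let $p\ge2$. If $p=3$, assume $d\le7$. If $p=4$ and $V$ is lorentzian, assume $d\le 9$. Then a $p$-form on $V$ is a solution if and only if it is an orthogonal sum.
\end{thm}

\begin{cor}[Conjecture 1 of \cite{FP}]\label{conj}
Let $p\ge2$, and let $V$ be euclidean or lorentzian.
\begin{itemize}
\item[(i)] If $d=2p$ or $d=2p+1$, a $p$-form is a solution if and only if it is a sum of two orthogonal simple forms (which may vanish).
\item[(ii)] If $p\le d<2p$, a $p$-form is a solution if and only if it is simple.
\end{itemize}
\end{cor}

Neither restriction in Theorem~\ref{main} can be dropped. The Cartan $3$-form $\phi$ of $\mathfrak{su}(3)$ is a counterexample on $\R^8$ \cite{FP}. So is $n\wedge\phi$ on $\R^{1,1}\oplus\R^8$, where $n\in\R^{1,1}$ is null \cite{MFM}.

\subsection*{Previous proofs}
Figueroa-O'Farrill and Papadopoulos \cite{FP} proved Corollary~\ref{conj} for $p\le3$, for euclidean $p=4$ with $d\le8$, and for $(p,d)=(5,10)$. Their proof is a long case analysis, partly by computer.

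The euclidean case of Theorem~\ref{main} with $p\ge4$ has since been proved in three ways.
\begin{itemize}
\item Nagy \cite{N} gave the first proof, using the classification of Berger holonomy algebras.
\item Papadopoulos \cite{P1} and Gauntlett and Gutowski \cite{GG} treated $p=4$ by decomposing the Lie algebra defined by $\iota_xF$ into its centre and simple ideals. The first paper then uses the known invariant forms of degree at most four on semisimple Lie algebras. The second uses Schur's lemma and a long chain of tensor identities. Papadopoulos \cite{P2} extended the result to all $p\geq 4$ by induction.
\item As observed in \cite{MFM,F}, the result follows from Ling's classification of simple $n$-Lie algebras \cite{L}.
\end{itemize}
Lorentzian solutions were classified in every dimension by Medina \cite{M} for $p=3$, by de Medeiros, Figueroa-O'Farrill and M\'endez-Escobar \cite{MFM} for $p=4$, and by Figueroa-O'Farrill \cite{F} for $p\ge5$. The last two papers combine Ling's theorem with an analysis of double extensions. Together these results imply Theorem~\ref{main}.

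\subsection*{What is new}
The contribution of this note is the proof. It uses only linear algebra and the existence of a maximum on a product of spheres. It needs no structure theory of Lie or $n$-Lie algebras and no classification theorem.

Section~\ref{euc} settles the euclidean case for all $p\ge4$ and all $d$ in one argument, with no case distinctions and no induction on $p$. The key is the trace identity \eqref{trace}, whose factor $(p-2)/2$ explains why rigidity begins at $p=4$. Sections~\ref{split} and~\ref{lor} deduce the lorentzian case from the existence of a single plane rotation preserving $F$. They treat spacelike, timelike and null summands together. Sections~\ref{three} and~\ref{two} deal directly with $p=3$ and $p=2$. These two sections are not needed for $p\ge5$, and so not for the supergravity case $(p,d)=(5,10)$ that motivated \cite{FP}.

Some ingredients are borrowed. Equation \eqref{first} is the ``first cousin principle'' of calibrated geometry (cf.\ \cite{HL}), and taking traces of a second variation is in the spirit of \cite{LS}. Lowering the degree by fixing one argument goes back to Filippov \cite{Fi}. Rotational invariance is used to split off summands in \cite{P2}, and the euclidean space $n^\perp/\R n$ is familiar from double extensions. Section~\ref{three} starts, like \cite{FP}, from one skew-diagonalisable contraction, and ends with the textbook trace argument for root spaces. All of these steps are proved below.

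\section{Conventions and the easy direction}\label{conv}

A $2$-form $D$ is identified with an operator by $D(y,z)=\ip{y}{Dz}$. It acts on $\Lambda V$ as a derivation, and on $2$-forms this action is the commutator. Explicitly,
\begin{equation}\label{act}
(a\wedge b)\cdot\Omega=a\wedge\iota_b\Omega-b\wedge\iota_a\Omega .
\end{equation}
An \emph{orthonormal pair} is a pair of orthogonal vectors $a,b$ with $\ip aa=\ip bb=1$. We use two elementary facts.

\smallskip
\noindent\textbf{(A)} \emph{If $a,b$ is an orthonormal pair and $(a\wedge b)\cdot F=0$, then $F=a\wedge b\wedge\alpha+G$, where $\alpha$ and $G$ are forms on $\{a,b\}^\perp$.}

Indeed, write $F=a\wedge b\wedge\alpha+a\wedge\beta+b\wedge\gamma+G$ with $\alpha,\beta,\gamma,G$ on $\{a,b\}^\perp$. Then $(a\wedge b)\cdot F=a\wedge\gamma-b\wedge\beta$.

\smallskip
\noindent\textbf{(B)} \emph{If $u=a+ib$ is an eigenvector of a skew operator $D$ with nonreal eigenvalue $\lambda$, then $a,b$ is an orthonormal pair after rescaling $u$.}

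Indeed, $a$ and $b$ are linearly independent. Extending the inner product complex-bilinearly, we have $\lambda\ip uu=\ip u{Du}=0$. Hence $\ip ab=0$ and $\ip aa=\ip bb$. This common value is positive, because $V$ contains no negative semidefinite $2$-plane.

\subsection*{Orthogonal sums are solutions}
Let $F=\sum_r S_r$ be an orthogonal sum with planes $\Pi_r$. Every contraction of $F$ is a sum of terms $u\wedge v$ with $u,v$ in the same $\Pi_r$. By \eqref{act}, such a term annihilates $S_t$ for $t\ne r$. Applying $\iota_v$ to $u\wedge S_r=0$ gives $u\wedge\iota_vS_r=\ip uv S_r$. This is symmetric in $u$ and $v$, so $u\wedge v$ annihilates $S_r$ too.

\smallskip
It remains to show that a solution $F$ is an orthogonal sum. Throughout, we argue by induction on $d$ and assume $F\ne0$. We also assume $d>p$, since otherwise $F$ is simple.

\section{Euclidean signature, $p\ge4$}\label{euc}

Choose unit vectors $e_1,\dots,e_p$ maximising $F(e_1,\dots,e_p)$, and rescale $F$ so that the maximum is $1$. Then
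\begin{equation}\label{max}
F(v_1,\dots,v_p)\le|v_1|\cdots|v_p|\qquad\text{for all }v_i\in V.
\end{equation}
Let $F_i(x)$ denote $F(e_1,\dots,e_p)$ with $e_i$ replaced by $x$. For $i\neq j$, let $F_{ij}(x,y)$ denote the same expression with $e_i$ replaced by $x$ and $e_j$ by $y$.

\subsection*{First derivative}
The linear functional $F_i$ has norm at most $1$, and $F_i(e_i)=1$. Hence
\begin{equation}\label{first}
F_i(x)=\ip x{e_i}.
\end{equation}
Since $F$ is alternating, it follows that the $e_i$ are orthonormal. Put $W=\{e_1,\dots,e_p\}^\perp$.

For $i\ne j$, define a contraction $A_{ij}$ of $F$ by $\ip x{A_{ij}y}=F_{ij}(x,y)$. Then $A_{ji}=A_{ij}^{\mathsf T}=-A_{ij}$. By \eqref{first}, $A_{ij}e_j=e_i$ and $A_{ij}e_i=-e_j$. Also $A_{ij}e_k=0$ for $k\ne i,j$. Therefore
\[
A_{ij}=e_i\wedge e_j+B_{ij},\qquad B_{ij}\in\Lambda^2W.
\]
Put $B_{ii}=0$. The block matrix $B=(B_{ij})_{i,j=1}^p$ is a symmetric operator on $W^p$, and $\tr B=0$. We will show that $B=0$.

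\subsection*{Second derivative}
For $w=(w_1,\dots,w_p)\in W^p$, put $v_i=e_i+tw_i$ in \eqref{max}. The terms linear in $t$ vanish by \eqref{first}, and we get
\[
1+\tfrac12t^2\ip w{Bw}+O(t^3)\le 1+\tfrac12t^2|w|^2+O(t^4).
\]
So every eigenvalue of $B$ is at most $1$.

\subsection*{The trace identity}
Let $i,j,k$ be distinct. Apply \eqref{rel} with $D=A_{ij}$ to the $p$ arguments of $F$ in $F_{jk}(x,y)$. Only slots $i,j,k$ contribute. In slot $i$ the vector $e_i$ becomes $-e_j$, and exchanging slots $i$ and $j$ turns this term into $F_{ik}(x,y)$. Thus
\[
F_{ik}(x,y)+F_{jk}(A_{ij}x,y)+F_{jk}(x,A_{ij}y)=0.
\]
This says that $[A_{ij},A_{jk}]=A_{ik}$. Restricting to $W$ gives $[B_{ij},B_{jk}]=B_{ik}$.

For skew operators $X,Y,Z$, transposition gives $\tr XYZ=-\tr YXZ$, and so $\tr XYZ=\frac12\tr\big([X,Y]Z\big)$. Hence
\begin{equation}\label{trace}
\tr B^3=\sum_{i,j,k\text{ distinct}}\tr B_{ij}B_{jk}B_{ki}
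=\frac12\sum_{i,j,k\text{ distinct}}\tr B_{ik}B_{ki}
=\frac{p-2}2\,\tr B^2 .
\end{equation}

\subsection*{Conclusion}
Sum over the eigenvalues $\lambda$ of $B$, with multiplicity. Since $p\ge4$,
\[
\sum\lambda^2(1-\lambda)=\tr B^2-\tr B^3=\frac{4-p}2\,\tr B^2\le0 .
\]
Every term on the left is nonnegative, so every eigenvalue is $0$ or $1$. As $\tr B=0$, we get $B=0$.

Thus each $e_i\wedge e_j=A_{ij}$ annihilates $F$. Expand $F$ in an orthonormal basis extending $e_1,\dots,e_p$. By (A), each monomial contains all of $e_1,\dots,e_p$ or none of them, so
\[
F=e_1\wedge\dots\wedge e_p+G,\qquad G\in\Lambda^pW.
\]
Taking all vectors in \eqref{rel} from $W$, including those defining $D$, shows that $G$ is a solution on $W$. By induction $G$ is an orthogonal sum, and hence so is $F$. \qed

\section{One rotation is enough}\label{split}

Call an orthonormal pair $a,b$ a \emph{splitting pair} for $F$ if
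\[
(a\wedge b)\cdot F=0\qquad\text{and}\qquad \iota_b\iota_aF\ne0 .
\]
The next lemma reduces the inductive step to finding such a pair.

\begin{lem}\label{lem}
Let $F$ be a solution of degree $p\ge3$ with a splitting pair $a,b$. If every solution of degree $p$ on $V'=\{a,b\}^\perp$ is an orthogonal sum, then so is $F$.
\end{lem}

\begin{proof}
By (A), $F=a\wedge b\wedge\alpha+G$, where $\alpha\ne0$ and $G$ are forms on $V'$.

Let $s=\alpha(x_1,\dots,x_{p-3},\cdot)\in V'$, where $x_i\in V'$. The contraction of $F$ with $a,x_1,\dots,x_{p-3}$ is $\pm b\wedge s$. So
\[
0=(b\wedge s)\cdot F=b\wedge\iota_sG-a\wedge s\wedge\alpha ,
\]
which gives $\iota_sG=0$ and $s\wedge\alpha=0$. Choose $y_i\in V'$ with $\alpha(y_1,\dots,y_{p-2})=1$. Omitting one $y_i$ at a time produces vectors $s_1,\dots,s_{p-2}$ of the above kind with $\ip{s_i}{y_j}=\pm\delta_{ij}$. They are linearly independent and $s_i\wedge\alpha=0$, so $\alpha$ is a multiple of $s_1\wedge\dots\wedge s_{p-2}$. Hence $a\wedge b\wedge\alpha$ is simple, and $\iota_vG=0$ for every $v$ in its plane $\Pi$.

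A contraction $D$ of $G$ by vectors of $V'$ differs from the corresponding contraction of $F$ by a multiple of $a\wedge b$. So $0=D\cdot F=a\wedge b\wedge(D\cdot\alpha)+D\cdot G$, which forces $D\cdot G=0$. Thus $G$ is a solution on $V'$, and is an orthogonal sum $\sum_rG_r$ with planes $\Pi_r$.

It remains to check that $\Pi\perp\Pi_r$. For $v\in\Pi$, the form $\iota_vG_r=-\sum_{t\ne r}\iota_vG_t$ lies in
\[
\Lambda^{p-1}\Pi_r\cap\Lambda^{p-1}\Pi_r^\perp=\Lambda^{p-1}(\Pi_r\cap\Pi_r^\perp).
\]
This space is zero, because $p-1\ge2$ and a totally null subspace has dimension at most $1$. So $\iota_vG_r=0$, that is, $v\perp\Pi_r$.
\end{proof}

\section{Both signatures, $p=3$ and $d\le7$}\label{three}

Write $D_y=F(y,\cdot,\cdot)$. Then $D_yz=-D_zy$, and \eqref{rel} reads
\begin{equation}\label{jac}
[D_y,D_z]=D_{D_yz}.
\end{equation}
Choose $x$ with $D:=D_x\ne0$. If $V$ is lorentzian, choose $x$ timelike; this is possible because timelike vectors span $V$. The space $M=\im D\subset x^\perp$ is euclidean, of dimension $2$, $4$ or $6$. We have $V=H\oplus M$, where $H=M^\perp=\ker D$ contains $x$.

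\smallskip
\emph{Suppose $\dim M=2$.} Then $D$ is a nonzero multiple of $a\wedge b$ for an orthonormal basis $a,b$ of $M$. This is a splitting pair.

\smallskip
\emph{Suppose $\dim M=4$.} The operator $D$ is invertible on $M$, and hence on $\Lambda^3M$ by Hodge duality. Since $D\cdot F=0$, the components of $F$ in $\Lambda^2H\otimes M$ and in $\Lambda^3M$ vanish. So does the component in $\Lambda^3H$, because $\dim H\le3$ and $F(x,H,H)=0$. Thus
\[
F=\sum_k\pm\, h_k\wedge D_{h_k},\qquad D_{h_k}\in\Lambda^2M,
\]
for a (pseudo-)orthonormal basis $(h_k)$ of $H$.

The operators $D_h$, $h\in H$, vanish on $H$, so they commute by \eqref{jac}. They therefore have a common eigenvector $a+ib\in M\otimes\C$. Its $D$-eigenvalue is nonzero and imaginary. So by (B) we may take $a,b$ to be an orthonormal pair, and $F(x,a,b)\ne0$. Each $D_h$ is skew and preserves the span of $a,b$, so it commutes with $a\wedge b$. Hence $(a\wedge b)\cdot F=0$, and $a,b$ is a splitting pair.

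\smallskip
\emph{Suppose $\dim M=6$.} Then $H=\R x$, and we derive a contradiction. Choose a basis $u_1,u_2,u_3,\bar u_1,\bar u_2,\bar u_3$ of $M\otimes\C$ with $Du_k=i\lambda_ku_k$ and $0<\lambda_1\le\lambda_2\le\lambda_3$. Put $u=u_1$. By \eqref{jac}, $D_u$ and $D_{\bar u}$ shift $D$-eigenvalues by $i\lambda_1$ and $-i\lambda_1$ respectively. In particular $D_u\bar u=cx$ for some $c\in\C$, and $c\ne0$ because
\[
c\ip xx=F(u,x,\bar u)=\ip{\bar u}{Du}\ne0 .
\]
The shifts, together with $D_{\bar u}\bar u=0$ and $D_{\bar u}x=i\lambda_1\bar u$, show that $D_u$ and $D_{\bar u}$ both preserve the span of $\bar u,x,u_1,u_2,u_3$. Their commutator $cD$ therefore has trace zero on this span. But that trace is $ic(\lambda_2+\lambda_3)\ne0$.

\smallskip
So a splitting pair always exists, and Lemma~\ref{lem} completes the induction. \qed

\section{Lorentzian signature, $p\ge4$}\label{lor}

We contract $F$ with a null vector. Take a pseudo-orthonormal basis $e_0,\dots,e_{d-1}$ with $e_0$ timelike. Since $F\ne0$ and $d>p$, there are distinct nonzero indices $i,j_1,\dots,j_{p-1}$ such that $F(e_0,e_{j_1},\dots,e_{j_{p-1}})$ and $F(e_i,e_{j_1},\dots,e_{j_{p-1}})$ are not both zero. Let $E=\{e_0,e_i\}^\perp$, a euclidean space. For one of the two null vectors $n=e_0\pm e_i$, the $(p-1)$-form
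\[
\phi=F(n,\cdot,\dots,\cdot)|_E
\]
is then nonzero.

For $x_1,\dots,x_{p-3}\in E$, consider the contractions
\[
D=F(n,x_1,\dots,x_{p-3},\cdot,\cdot),\qquad \delta=\phi(x_1,\dots,x_{p-3},\cdot,\cdot).
\]
Since $Dn=0$, we have $D\in\Lambda^2n^\perp$. As $n^\perp=\R n\oplus E$, this gives
\[
D=\delta+n\wedge w\qquad\text{for some }w\in E.
\]
In particular $Dy\in\delta y+\R n$ for $y\in E$. So \eqref{rel}, with $y_1=n$ and $y_2,\dots,y_p\in E$, says that $\delta\cdot\phi=0$. Hence $\phi$ is a solution on $E$. It is an orthogonal sum, by Section~\ref{euc} if $p\ge5$, and by Section~\ref{three} if $p=4$, where $\dim E=d-2\le7$.

Now choose the $x_k$ linearly independent in the plane of one summand of $\phi$. As $p-3\ge1$, the other summands contribute nothing to $\delta$. After rescaling $x_1$, we have $\delta=f\wedge g$ for an orthonormal pair $f,g$ in $E$. Write $w=\lambda f+\mu g+w'$ with $w'\perp f,g$. Then $a=f+\mu n$ and $b=g-\lambda n$ form an orthonormal pair orthogonal to $n$ and $w'$, and
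\[
D=R+N,\qquad R=a\wedge b,\quad N=n\wedge w'.
\]
The operators $R$ and $N$ commute, $R$ is diagonalisable over $\C$, and $N$ is nilpotent ($N^3=0$). Their actions on $\Lambda^pV$ inherit these three properties. From $R\cdot F=-N\cdot F$ it follows that a high power of the action of $R$ annihilates $F$, and hence that $R\cdot F=0$. Moreover $F(n,x_1,\dots,x_{p-3},a,b)=D(a,b)=1$. So $a,b$ is a splitting pair, and Lemma~\ref{lem} completes the induction. \qed

\section{The case $p=2$, and the number of summands}\label{two}

For $p=2$, Theorem~\ref{main} is the usual normal form of a skew operator $F$. We include a proof, which also shows that the sum of the planes can be taken to be direct.

If $F$ has a nonreal eigenvalue, (B) gives an orthonormal pair $a,b$ spanning an invariant plane. Then $F=c\,a\wedge b+G$ with $G$ a $2$-form on $\{a,b\}^\perp$, and induction applies.

Otherwise $F$ has a real eigenvector $n\in\im F$. It is null: by skewness if its eigenvalue is nonzero, and because $\ker F\perp\im F$ if its eigenvalue is zero. The skew operator induced by $F$ on the euclidean space $n^\perp/\R n$ has only real eigenvalues, so it is zero. Thus the form $F$ vanishes on the hyperplane $n^\perp$, and $F=n\wedge w$ is simple. This completes the proof of Theorem~\ref{main}. \qed

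\begin{proof}[Proof of Corollary~\ref{conj}]
The ``if'' statements were proved in Section~\ref{conv}. Conversely, Theorem~\ref{main} applies whenever $d\le2p+1$. So a solution is an orthogonal sum, with planes $\Pi_1,\dots,\Pi_k$, say.

If $k\ge2$, then $\Pi_2\subset\Pi_1^\perp$ gives $p\le d-p$. This proves (ii).

If $k\ge3$, then $\Pi_2+\Pi_3\subset\Pi_1^\perp$. The intersection $\Pi_2\cap\Pi_3$ is totally null, so it has dimension at most $1$, and $d\ge3p-1$. For $p\ge3$ this contradicts $d\le2p+1$. For $p=2$ we may take the sum of the planes to be direct, so $d\ge6$, again a contradiction. Hence $k\le2$, which proves (i).
\end{proof}

\end{document}
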